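\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}

\title[Thin tubes and dimensional entropy]{Thin tubes and dimensional entropy: Entropy-Hyperbolicity of Anosov Maps, and Curves of Full Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the entropy of smooth disks under uniformly hyperbolic maps. For a $C^\infty$ expanding map or transitive Anosov diffeomorphism, the entropy of every $C^\infty$ disk of less than the unstable dimension lies a definite amount below the topological entropy. No pinching or domination is assumed. As an application, these maps are entropy-expanding and entropy-hyperbolic, respectively, which answers two questions of Buzzi. We also show that both answers become negative in finite smoothness: for every $r<\infty$ there are $C^\infty$ expanding and Anosov maps which admit a $C^r$ curve of full entropy. Both results are obtained by arranging orbits in thin tubes around disks.
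\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}\label{moti}
Topological entropy counts the orbits of a map $f$ on a $d$-dimensional manifold. One may ask how many dimensions are needed in order to see all of them. Buzzi \cite{Buz98,Buz09} introduced for this purpose the {\em dimensional entropies}
$$0=h^0(f)\leq h^1(f)\leq\dots\leq h^d(f)=\htop(f),$$
where $h^j(f)$ is the supremum of the entropies of smooth $j$-dimensional disks. For a hyperbolic toral automorphism the sequence reaches $\htop(f)$ exactly at the unstable dimension.

Buzzi turned this feature into two definitions. A map is {\em entropy-expanding} if hypersurfaces do not carry the full entropy. A diffeomorphism is {\em entropy-hyperbolic} if the dimensions needed for $f$ and for $f^{-1}$ add up to $d$. These conditions force the measures of large entropy to be hyperbolic \cite{Buz09}, and the first one leads to a symbolic description of the dynamics \cite{Buz10}. They are meant to relax uniform expansion and uniform hyperbolicity. Whether they actually follow from the uniform properties was left open, and is asked among the problems which close \cite{Buz09}:
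\begin{align*}
&\text{Q1: Is every expanding map entropy-expanding?}\\
&\text{Q2: Is every Anosov diffeomorphism, however far from linear, entropy-hyperbolic?}
\end{align*}

There are two easy situations. The first is conformality. A magnified hypersurface is then almost flat, and so it misses a definite part of the space at every scale; see \cite{Urb05} for estimates of this kind. The second is when the exterior powers of $Df$ of lower degree grow at a rate smaller than $\htop(f)$, as happens near linear maps. Conditions of this type appear in \cite{Buz09}, and a condition on exterior powers is also the hypothesis of the recent work of Burguet, Liao and Tong \cite{BLT26} on measures of maximal entropy (see also \cite{DL26}). In general, however, a single Lyapunov exponent can be much larger than the entropy. A disk which is tangent to the weak directions is then folded by the dynamics, and its images need not look flat at any time.

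A mechanism by which such a disk can gather entropy was proposed by Ben Ovadia \cite{BO24}. He arranges typical points in thin {\em tubes} which are elongated in a weakly expanding direction, repeats this at a sequence of scales, and threads a single disk through the tubes. His purpose is to compare the differences of the conditional entropies of Ledrappier and Young \cite{LY85} with the volume growth of disks. The threaded disks are controlled only in low regularity. This suggests a third question:
\begin{align*}
&\text{Q3: Can a threaded disk carry all of the entropy, and how smooth can it be?}
\end{align*}

\subsection{Main results}
We answer Q1 and Q3, and we answer Q2 for transitive Anosov diffeomorphisms. All known Anosov diffeomorphisms are transitive.

\begin{enumerate}
\item Let $f$ be a $C^\infty$ expanding map or transitive Anosov diffeomorphism, with unstable dimension $k$. We prove that $h^{k-1}(f)<\htop(f)$, with an estimate which is uniform over disks (Theorem \ref{gap}). Hence the answers to Q1 and Q2 are positive in the $C^\infty$ category (Corollary \ref{answers}).

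\item As applications, smooth disks of dimension less than $k$ have volume growth bounded away from $\htop(f)$, and the measure of maximal entropy of an expanding map decays polynomially near smooth hypersurfaces (Corollary \ref{appl}).

\item For every finite $r$ we construct a $C^\infty$ expanding map of $\T^2$, and a $C^\infty$ transitive Anosov diffeomorphism of $\T^4$, with an embedded $C^r$ arc of full entropy (Theorem \ref{curve}). By the first result, no $C^\infty$ arc has this property.

\item As a consequence, the answers to Q1 and Q2 are negative for maps of class $C^r$, for every finite $r$ (Corollary \ref{finite}).
\end{enumerate}

We take from \cite{BO24} the idea of threading a disk through thin tubes, but none of its theorems. In \S\ref{sCurves} we place a set of full entropy in tubes of large eccentricity at all scales, and thread a curve through them. Tubes also appear in \S\ref{sTubes}, where we enclose the degenerate part of a disk in a few tubes, and charge its entropy to their lower-dimensional cores.

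The remaining step, in \S\ref{sHoles}, treats the non-degenerate part of a disk. We do not follow its folded images. We follow a function which vanishes on them, and show that this function is comparable to its own $C^R$ norm at most times. This is what fails in low regularity. The inequality behind it is of Lasota--Yorke type \cite{LaY73}, and the counting which follows is a symbolic form of the mean porosity argument of Koskela and Rohde \cite{KR97}.

\section{Setup and definitions}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, isometrically embedded in a Euclidean space in which we compute higher derivatives. Write $Q^j:=[0,1]^j$.

\begin{definition}[Dimensional entropies \cite{Buz09}]\label{dimEnt}
Let $f:M\to M$ be a $C^1$ map.
\begin{enumerate}
\item A {\em $C^r$ $j$-disk} is a $C^r$ map $\psi:Q^j\to M$, which may be singular. For finite $r$, it is {\em standard} if $\|D^\ell\psi\|\leq1$ for $1\leq \ell\leq r$. A $0$-disk is a point.
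\item Let $B(x,n,\epsilon):=\{y:d(f^i(x),f^i(y))<\epsilon\text{ for }0\leq i<n\}$. For $S\subseteq M$, let $\Cov(n,\epsilon,S)$ be the least number of such Bowen balls which cover $S$, and set $\htop(f,S):=\lim_{\epsilon\to0}\limsup_n\frac1n\log\Cov(n,\epsilon,S)$.
\item $h^j(f)$ is the supremum of $\htop(f,\psi[Q^j])$ over all $C^\infty$ $j$-disks $\psi$.
\item The {\em uniform dimensional entropies} are $H^j(f):=\inf_r H^{j,r}(f)$, where
$$H^{j,r}(f):=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\sup_\psi\Cov(n,\epsilon,\psi[Q^j]),$$
and the supremum is over the standard $C^r$ $j$-disks.
\item $f$ is {\em entropy-expanding} if $H^{d-1}(f)<\htop(f)$. A diffeomorphism is {\em entropy-hyperbolic} if $d_u(f)+d_u(f^{-1})=d$, where $d_u(f):=\min\{j:h^j(f)=\htop(f)\}$.
\end{enumerate}
\end{definition}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item These quantities do not depend on the metric or on the embedding, and $H^{j,r}$ is non-increasing in $r$.
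\item A $C^\infty$ disk is a finite union of standard $C^r$ disks, so $h^j\leq H^j$. Equality holds for $C^\infty$ maps \cite{Buz09}. Our upper bounds are proved for $H^j$ and our lower bounds for $h^j$, so the results hold with either convention in item (5).
\end{enumerate}

\begin{theorem}[Yomdin, Gromov \cite{Yom87,Gro87}; see also \cite{Buz97,Bur08}]\label{YG}\text{ }
\begin{enumerate}
\item A compact semi-algebraic subset of $Q^j$ of dimension at most $j-1$ is covered by the images of finitely many $C^r$ maps $Q^{j-1}\to Q^j$ whose derivatives of orders $1,\dots,r$ are bounded by $1$. Their number is bounded in terms of $j$, $r$, and the number and degrees of the polynomials which define the set.
\item Let $f$ be $C^\infty$ and let $\eta>0$. For every large enough $r$ there are $\epsilon_Y,C>0$ with the following property. For each standard $C^r$ $j$-disk $\psi$ with $j\leq d$, each $x\in M$ and each $n\geq 1$, the set $\psi^{-1}[B(x,n,\epsilon_Y)]$ is covered by the images of at most $Ce^{\eta n}$ $C^r$ maps $\phi:Q^j\to Q^j$ such that
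\begin{equation}\label{tame}
\|D\phi\|\leq1\quad\text{and}\quad\|D(f^i\circ\psi\circ\phi)\|\leq1\text{ for }0\leq i\leq n,
\end{equation}
and such that $f^n\circ\psi\circ\phi$ is standard.
\end{enumerate}
\end{theorem}

From here until the end of \S\ref{sGap}, $f$ is either a $C^\infty$ transitive Anosov diffeomorphism with splitting $E^u\oplus E^s$, or a $C^\infty$ expanding map, in which case $E^u:=TM$ and $E^s:=\{0\}$. Set $k:=\dim E^u$ and $h:=\htop(f)>0$, and let $\pi^s$ be the projection onto $E^s$ along $E^u$. We use an adapted metric, so that for some $0<a\leq b<1$,
$$a|v|\leq|(Df)^{-1}v|\leq b|v|\ \text{ on }E^u,\qquad |Df\,v|\leq b|v|\ \text{ on }E^s.$$
The following facts are classical.

\begin{theorem}[\cite{Bow75,KH95,PU10}]\label{classical}\text{ }
\begin{enumerate}
\item The entropy is upper semi-continuous on invariant measures, and it has a unique maximizer $\mu$. For small $\epsilon$, $\mu(B(x,n,\epsilon))\leq C_\epsilon e^{-nh}$.
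\item There are Markov partitions $\mathcal R$ of arbitrarily small diameter, with closed rectangles and with $\mu(\partial\mathcal R)=0$. We say that $x$ {\em follows} an admissible word $w_0\dots w_{n-1}$ of rectangles if $f^i(x)\in w_i$ for all $i<n$. Each point of a rectangle $w_0$ follows admissible words of all lengths which begin with $w_0$.
\item For each $\epsilon>0$, the points which follow a given word of length $n$ are covered by $C_\epsilon$ Bowen balls $B(\cdot,n,\epsilon)$.
\item There is a Markov measure $m$ (the Parry measure) which gives mass at least $C^{-1}e^{-nh}$ to each admissible word of length $n$. In particular, all admissible transitions have positive probability.
\end{enumerate}
\end{theorem}

\begin{definition}[Thin and regular parameters]\label{thinReg}
Let $\psi$ be a $j$-disk with $j\geq1$, and let $\delta\in(0,1)$. A parameter $t\in Q^j$ is
\begin{enumerate}
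\item {\em $\delta$-thin} if $|D_t\psi\,w|\leq\delta$ for some unit vector $w$,
\item {\em $\delta$-regular} if it is not $\delta$-thin, and $\|\pi^s D_t\psi\|\leq\frac{\delta}{10}$.
\end{enumerate}
\end{definition}

\section{Tubes around the thin part of a disk}\label{sTubes}

A {\em $\delta$-tube} is the $\delta$-neighborhood of the image of a disk, and the disk is called its {\em core}. The next lemma is a variant of Yomdin's quantitative Sard theorem \cite{Yom83}. Its point is that the number of tubes is a very small power of $\frac1\delta$ when $r$ is large.

\begin{lemma}[Tube covers]\label{tubeCover}
For every $r\geq2$ there is $C$ with the following property. Let $\psi$ be a standard $C^r$ $j$-disk, $1\leq j\leq d$, and let $\delta\in(0,1)$. Then the image of the $\delta$-thin parameters is covered by at most $C\delta^{-\frac{j}{r-1}}$ many $C\delta$-tubes, whose cores are standard $C^r$ $(j-1)$-disks.
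\end{lemma}
\begin{proof}
Divide $Q^j$ into at most $2^j\delta^{-\frac j{r-1}}$ cubes of side at most $\delta^{\frac1{r-1}}$, and let $q$ be one of them. A Taylor polynomial $P$ of $\psi$ of degree $r-1$ satisfies $|\psi-P|\leq C_1\delta$ and $\|D\psi-DP\|\leq C_1\delta$ on $q$. Set $\Lambda:=2\sqrt j(1+C_1)$, and for $1\leq i\leq j$ let
$$U_i:=\{t\in\mathrm{int}(q):\ |D_tP\,w|<\Lambda\delta w_i\text{ for some }w\in\R^j\}.$$
Each $U_i$ is open. By the Tarski--Seidenberg theorem it is semi-algebraic, with a complexity which is bounded independently of $\psi$, $q$ and $\delta$. Hence $\Gamma:=\partial q\cup\bigcup_i\partial U_i$ is a compact semi-algebraic set of bounded complexity, and of dimension at most $j-1$.

Let $t\in\mathrm{int}(q)$ be $\delta$-thin. A unit vector has a coordinate of modulus at least $\frac1{\sqrt j}$, so $t\in U_i$ for some $i$. Let $t'$ be a maximum point on $\overline{U_i}$ of the function
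$$\tau\mapsto\Lambda\delta\,\tau_i-|P(\tau)-P(t)|.$$
If $t'$ belonged to $U_i$, a small step in the corresponding direction $w$ would increase this function. Therefore $t'\in\partial U_i\subseteq\Gamma$. Comparing the values at $t'$ and at $t$ gives $|P(t')-P(t)|\leq\Lambda\delta$, and so $|\psi(t')-\psi(t)|\leq(\Lambda+2C_1)\delta$.

Thus all $\delta$-thin parameters of $q$ are mapped within $O(\delta)$ of $\psi[\Gamma]$. Cover $\Gamma$ using Theorem \ref{YG}(1), compose with $\psi$, and subdivide a bounded number of times to obtain standard disks.
\end{proof}

\section{Holes and the regular part of a disk}\label{sHoles}

Fix an integer $R\geq2$ so large that
\begin{equation}\label{defR}
\vartheta:=2b^{R/2}\leq\Big(\frac a4\Big)^4.
\end{equation}
Throughout this section $\epsilon_*>0$ is small, depending only on $f$ and $R$.

\subsection{Graphs and defining functions}

For $x\in M$ choose a linear map $\iota_x:\R^k\times\R^{d-k}\to T_xM$ which sends the two factors isometrically onto $E^u(x)$ and $E^s(x)$. The {\em chart $(x,\epsilon)$} is the map $(u,v)\mapsto\exp_x(\epsilon\,\iota_x(u,v))$ on the product $\B^k\times\B^{d-k}$ of closed unit balls. A $C^R$ map $G:\B^k\to\B^{d-k}$ is {\em admissible} if $G(0)=0$ and $\|D^\ell G\|\leq1$ for $1\leq\ell\leq R$. We identify its graph with a subset of $M$ through the chart. For expanding maps the graph is the whole chart.

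\begin{lemma}[Graph transform]\label{graph}
Let $\epsilon\leq\epsilon'\leq\min\{b^{-1/2}\epsilon,\epsilon_*\}$, and let $G$ be admissible in the chart $(x,\epsilon)$. Then there are an admissible $G'$ in the chart $(f(x),\epsilon')$, and a $C^R$ map $g:\B^k\to\B^k$ with $g(0)=0$, such that:
\begin{enumerate}
\item $g$ is $O(\epsilon_*)$-close in $C^R$ to a linear map whose singular values lie in $[a,b^{1/2}]$.
\item If $z=(u,G(u))$ and $f(z)$ lies in the chart $(f(x),\epsilon')$, then $f(z)=(u',G'(u'))$ with $u=g(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In these charts $f$ fixes $0$, and it is $O(\epsilon_*)$-close in $C^R$ to a linear map $(u,v)\mapsto(Au,Bv)$. Here $\|B\|\leq b$, and the singular values of $A^{-1}$ lie in $[a,b^{1/2}]$. The first component of $u\mapsto f(u,G(u))$ is then $O(\epsilon_*)$-close in $C^R$ to $A$. So it is injective, its image contains $\B^k$, and its inverse $g$ on $\B^k$ is $O(\epsilon_*)$-close in $C^R$ to $A^{-1}$. Let $G'$ be the second component of $f(g,G\circ g)$. It is $O(\epsilon_*)$-close in $C^R$ to $B\,G\circ g$, whence $\|D^\ell G'\|\leq b+O(\epsilon_*)\leq1$ for $1\leq\ell\leq R$.
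\end{proof}

\begin{lemma}[Holes at most times]\label{holes}
There is $\sigma>0$, depending only on $f$ and $R$, with the following property. Let $F_0:\B^k\to\R$ have all derivatives of orders $0,\dots,R$ bounded by $2$, and assume $|DF_0(0)|\geq1$. Let $F_{i+1}:=F_i\circ g_i$, where the $g_i$ are maps given by Lemma \ref{graph}. Let $\rho\in(0,1]$. Then for every $n$, all but at most $\frac n4+C_\rho$ of the times $i<n$ satisfy:
\begin{equation}\label{hole}
F_i\text{ has no zero in some ball of radius }\sigma\rho\text{ contained in }\rho\B^k.
\end{equation}
\end{lemma}
\begin{proof}
Set
$$M_i:=\sup_{\rho\B^k}|F_i|,\qquad D_i:=\rho^R\sup_{\rho\B^k}\|D^RF_i\|,\qquad N_i:=M_i+D_i.$$
The interpolation inequality on the unit ball gives, after rescaling, a constant $C_R\geq1$ such that
\begin{equation}\label{interp}
\rho^\ell\sup_{\rho\B^k}\|D^\ell F_i\|\leq C_RN_i\qquad(0\leq\ell\leq R).
\end{equation}
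Each $g_i$ maps $\rho\B^k$ into itself, so $M_{i+1}\leq M_i$. In the expansion of $D^R(F_i\circ g_i)$, every term except $D^RF_i\cdot(Dg_i)^{\otimes R}$ contains a derivative of $g_i$ of order at least two, and such derivatives are $O(\epsilon_*)$. By \eqref{interp},
$$D_{i+1}\leq\big(b^{1/2}+O(\epsilon_*)\big)^RD_i+O(\epsilon_*)N_i\leq\vartheta N_i.$$
Therefore $N_{i+1}\leq\vartheta N_i+M_i$.

Call $i$ {\em balanced} if $M_i\geq\vartheta N_i$. We always have $N_{i+1}\leq2N_i$, and we have $N_{i+1}\leq2\vartheta N_i$ if $i$ is not balanced. On the other hand, $|DF_{i+1}(0)|\geq\frac a2|DF_i(0)|$. If $U$ of the times $i<n$ are not balanced, then
$$\rho\Big(\frac a2\Big)^n\leq\rho|DF_n(0)|\leq C_RN_n\leq4C_R\,2^n\vartheta^U.$$
By \eqref{defR}, $U\leq\frac n4+C_\rho$.

Let $i$ be balanced. Then $M_i>0$, and by \eqref{interp} the Lipschitz constant of $F_i$ on $\rho\B^k$ is at most $\frac{C_RM_i}{\vartheta\rho}$. Set $\sigma:=\frac{\vartheta}{8C_R}$, and choose $u\in\rho\B^k$ with $|F_i(u)|=M_i$. The ball of radius $\sigma\rho$ around $(1-\sigma)u$ lies in $\rho\B^k$, and within $2\sigma\rho$ of $u$. On this ball $|F_i|\geq\frac34M_i$.
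\end{proof}

\noindent\textbf{Remark:} The proof compares two rates. The $R$-th derivative of $F_i$ is contracted by about $b^{R/2}$ at each step, while its gradient at $0$ is contracted by at most about $a$. No splitting of $E^u$ is needed for this comparison.

\subsection{Counting}

\begin{prop}\label{regProp}
There is $c\in(0,h)$ with the following property. For all $\delta\in(0,1)$ and $\epsilon>0$ there is $C$ such that for every standard $C^R$ $j$-disk $\psi$ with $1\leq j<k$, and for every $n$,
$$\Cov\big(n,\epsilon,\{\psi(t):t\text{ is }\delta\text{-regular}\}\big)\leq Ce^{n(h-c)}.$$
\end{prop}
It is essential that $c$ does not depend on $\delta$.
\begin{proof}\text{ }

\textbf{Step 1:} We first fix the constants which are independent of $\delta$ and $\epsilon$. Take a Markov partition $\mathcal R$ of diameter much smaller than $\epsilon_*$, so that each rectangle which contains $x$ lies in the chart $(x,\epsilon_*)$. Choose $\rho\in(0,1]$ so that the closed set
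$$Z:=\{x:\dist(x,\partial\mathcal R)\leq3\rho\epsilon_*\}$$
has $\mu(Z)<\frac12$. The invariant measures $\nu$ with $\nu(Z)\geq\frac12$ form a compact set which does not contain $\mu$. By Theorem \ref{classical}(1), their entropies are at most $h-2c_1$ for some $c_1\in(0,\frac h2)$.

Let $Z_n$ be the set of points which visit $Z$ at least $\frac n2$ times before time $n$. Take maximal $(n,\epsilon)$-separated subsets of $Z_n$, and average the uniform measures on them along $n$ iterates. Every limit $\nu$ of these averages is invariant and has $\nu(Z)\geq\frac12$. By Misiurewicz's proof of the variational principle \cite[\S4.5]{KH95}, the growth rate of the separated sets is at most the entropy of some such limit. Hence
\begin{equation}\label{LD}
\Cov(n,\epsilon,Z_n)\leq C_\epsilon e^{n(h-c_1)}.
\end{equation}

Next, suppose that $y$ and $z$ lie on an admissible graph in a chart $(x,\epsilon_*)$, and follow a common word of length $N+1$. Then $z$ is exponentially close in $N$ to the local stable manifold of $y$ (which is $\{y\}$ for expanding maps). The graph has slope at most $1$, and the stable manifold is almost parallel to $\R^{d-k}$. So we can fix $N$ such that the $u$-coordinates of $y$ and $z$ always differ by less than $\sigma\rho$.

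Finally, fix $p_*\in(0,\frac12]$ such that $m(wv)\geq p_*\,m(w)$ whenever $wv$ is admissible, $w$ is non-empty, and $v$ has length $N$.

\textbf{Step 2:} We attach a graph and a function to each regular parameter. Let $t$ be $\delta$-regular, and let $x:=\psi(t)$. In the coordinates $\iota_x^{-1}\exp_x^{-1}$, the $u$-component of $D_t\psi$ has all singular values at least $\frac{9\delta}{10}$, and the $v$-component has norm at most $\frac\delta{10}$. Let $V\subsetneq\R^k$ be the image of the $u$-component. If $t$ is near $\partial Q^j$, extend $\psi$ beyond the cube with a comparable $C^R$ norm.

By the inverse function theorem, a neighborhood of $t$ is mapped onto a set
$$\{(\xi+\Gamma_1(\xi),\Gamma_2(\xi)):\xi\in V\text{ near }0\},$$
where $\Gamma_1$ takes values in $V^\perp\subseteq\R^k$, $D\Gamma_1(0)=0$, and $\|D\Gamma_2(0)\|\leq\frac19$. The sizes of the neighborhoods and the $C^R$ norms are controlled by $\delta$. Fix a unit vector $e\in V^\perp$, and for $\xi\in V$ and $\xi'\in V^\perp$ set
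$$G(\xi+\xi'):=\Gamma_2(\xi),\qquad F(\xi+\xi'):=\langle\xi'-\Gamma_1(\xi),e\rangle.$$
For a small $\epsilon_0=\epsilon_0(\delta)\leq\epsilon_*$, the map $G_0(u):=G(\epsilon_0u)/\epsilon_0$ is admissible, and $F_0(u):=F(\epsilon_0u)/\epsilon_0$ satisfies the assumptions of Lemma \ref{holes}. For all $t'$ within a distance of $t$ which depends only on $\delta$, the point $\psi(t')$ lies on the graph of $G_0$ in the chart $(x,\epsilon_0)$, over a zero of $F_0$.

Set $\epsilon_i:=\min\{b^{-i/2}\epsilon_0,\epsilon_*\}$, and let $n_0$ be the first index with $\epsilon_{n_0}=\epsilon_*$. Lemma \ref{graph} gives admissible graphs $G_i$ in the charts $(f^i(x),\epsilon_i)$, and functions $F_{i+1}:=F_i\circ g_i$.

\textbf{Step 3:} Divide $Q^j$ into small cubes, whose number depends only on $\delta$. Let $S$ be the image of the $\delta$-regular parameters of one of them. It is enough to bound $\Cov(n,\epsilon,S)$. We take the cubes so small that for each $x\in S$, the set $S$ lies on the graph of $G_0$ over zeros of $F_0$, and $f^i[S]$ lies in the chart $(f^i(x),\epsilon_i)$ for all $i\leq n_0$. Here and below $G_i$ and $F_i$ are those attached to $x$. By induction with Lemma \ref{graph}(2):
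\begin{equation}\label{onGraph}
\parbox{0.8\textwidth}{if $z\in S$ and $x$ follow a common word of length $i+1$, then $f^i(z)$ lies on the graph of $G_i$, over a zero of $F_i$.}
\end{equation}

Let $\mathcal W$ be the set of admissible words which are followed by some point of $S$. Call $w\in\mathcal W$ {\em porous} if $wv\notin\mathcal W$ for some admissible continuation $v$ of length $N$.

Let $x\in S\setminus Z_n$ follow the word $w_0\dots w_{n-1}$. By Lemma \ref{holes}, at least $\frac n4-C_\rho-n_0$ times $i\in[n_0,n)$ satisfy both \eqref{hole} and $f^i(x)\notin Z$. We claim that $w_0\dots w_i$ is porous for each such $i$.

Let $y$ be the point of the graph of $G_i$ over the center of the ball in \eqref{hole}. Then $d(y,f^i(x))\leq2\rho\epsilon_*$. Since $f^i(x)\notin Z$, the point $y$ belongs to $w_i$. So $y$ follows an admissible word $w_iv$, where $v$ has length $N$. Suppose that $z\in S$ follows $w_0\dots w_iv$. By \eqref{onGraph}, $f^i(z)$ lies on the graph of $G_i$ over a zero of $F_i$. By the choice of $N$, this zero lies in the ball in \eqref{hole}. This contradiction proves the claim.

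\textbf{Step 4:} We count the words with many porous prefixes. Let $\mathcal W_n$ be the set of words of length $n$ in $\mathcal W$. For $1\leq\alpha\leq N$ and $w\in\mathcal W_n$, let $P_\alpha(w)$ be the number of porous prefixes of $w$ whose length is at most $n-N$ and is congruent to $\alpha$ modulo $N$.

The continuations of $w$ by $N$ letters which belong to $\mathcal W$ have total mass at most $m(w)$, and at most $(1-p_*)m(w)$ if $w$ is porous. Induction on $n$, in steps of $N$ starting from $\alpha$, gives
$$\sum_{w\in\mathcal W_n}m(w)(1-p_*)^{-P_\alpha(w)}\leq1.$$
The same bound holds for all other $n$, since $P_\alpha$ does not change between two consecutive steps.

By Step 3, each point of $S\setminus Z_n$ follows a word $w\in\mathcal W_n$ with $P_\alpha(w)\geq\frac n{4N}-C$ for some $\alpha$. By Theorem \ref{classical}(4), there are at most $Ce^{nh}(1-p_*)^{\frac n{4N}}$ such words. Theorem \ref{classical}(3) and \eqref{LD} now give the statement, with
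$$c:=\min\Big\{c_1,\ -\frac{\log(1-p_*)}{4N}\Big\}.\qedhere$$
\end{proof}

\section{The entropy gap for smooth disks}\label{sGap}

\noindent\textbf{Remark:} The two previous estimates work on different time scales. A $\delta$-tube follows its core for a time of order $\log\frac1\delta$. Proposition \ref{regProp} is useful only after a much longer time, when its constant has been absorbed. We therefore let the thin and the regular parts of a disk run for different times, and restart each of them with Yomdin's theorem. Buzzi uses a similar restart to compare $h^j$ with $H^j$ in \cite{Buz09}.

\begin{theorem}[Entropy gap]\label{gap}
Let $f$ be a $C^\infty$ expanding map or a $C^\infty$ transitive Anosov diffeomorphism, with unstable dimension $k$. Then
$$h^{k-1}(f)\leq H^{k-1}(f)<\htop(f).$$
In particular, $H^{k-1,r}(f)<\htop(f)$ for some finite $r$.
\end{theorem}
\begin{proof}
Let $c$ be given by Proposition \ref{regProp}. We show by induction that $H^j(f)\leq h-c$ for all $j<k$. This is clear for $j=0$. Let $1\leq j<k$, and assume it for $j-1$.

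\textbf{Step 1:} Let $\eta>0$, and set $s:=h-c+5\eta$ and $L:=\log(2\Lip(f))$. Choose $r\geq R$ so large that Theorem \ref{YG}(2) applies, and that
$$H^{j-1,r}(f)\leq h-c+\eta,\qquad\frac{jL}{r-1}\leq\eta.$$
Let $\epsilon_Y$ be given by Theorem \ref{YG}(2). Below, $\psi$ is any standard $C^r$ $j$-disk.

\textbf{Step 2:} Let $p$ be a large integer, and set $\delta:=e^{-Lp}$. By Lemma \ref{tubeCover}, the image of the $\delta$-thin parameters of $\psi$ lies in at most $Ce^{\eta p}$ tubes of radius $C\delta$. For large $p$, each core is covered by $e^{p(h-c+2\eta)}$ Bowen balls $B(\cdot,p,\frac{\epsilon_Y}2)$. Since $C\delta\,\Lip(f)^p=C2^{-p}<\frac{\epsilon_Y}2$, the Bowen balls of radius $\epsilon_Y$ with the same centers cover the tube.

Apply Theorem \ref{YG}(2) to each of these balls. The $\delta$-thin parameters are then covered by at most
$$Ce^{p(h-c+4\eta)}\leq\tfrac12e^{ps}$$
maps $\phi$ which satisfy \eqref{tame} up to time $p$, and for which $f^p\circ\psi\circ\phi$ is standard. We fix $p$, independently of $\psi$, so that this holds. This also fixes $\delta$.

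\textbf{Step 3:} Apply Proposition \ref{regProp} with this $\delta$ and with $\epsilon=\epsilon_Y$, and then Theorem \ref{YG}(2). For a large $q$, independent of $\psi$, the $\delta$-regular parameters are covered by at most
$$Ce^{q(h-c+\eta)}\leq\tfrac12e^{qs}$$
maps $\phi$ which satisfy \eqref{tame} up to time $q$, and for which $f^q\circ\psi\circ\phi$ is standard.

\textbf{Step 4:} Let $\mathcal D$ be the family of standard $C^r$ $j$-disks with $\|\pi^sD\psi\|\leq\frac\delta{10}$ everywhere. Each parameter of such a disk is either $\delta$-thin or $\delta$-regular. If $\psi\in\mathcal D$, then the new disks in Steps 2 and 3 belong to $\mathcal D$ as well, because $Df$ commutes with $\pi^s$ and contracts $E^s$, and $\|D\phi\|\leq1$.

Let $\mathcal N(n)$ be the least number such that for every $\psi\in\mathcal D$, the cube $Q^j$ is covered by $\mathcal N(n)$ maps which satisfy \eqref{tame} up to time $n$. It is finite, by subdivision. Composing reparametrizations gives, for $n\geq\max\{p,q\}$,
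$$\mathcal N(n)\leq\tfrac12e^{ps}\mathcal N(n-p)+\tfrac12e^{qs}\mathcal N(n-q).$$
By induction, $\mathcal N(n)\leq Ce^{ns}$ for all $n$. By \eqref{tame}, the piece of the disk given by each of these maps is covered by $C_\epsilon$ Bowen balls $B(\cdot,n,\epsilon)$.

Finally, there is $n_1$ such that $\|\pi^sD(f^{n_1}\circ\psi)\|\leq\frac\delta{10}$ for every standard $\psi$. The disk $f^{n_1}\circ\psi$ is then a union of a bounded number of disks from $\mathcal D$. The first $n_1$ iterates change covering numbers only by a constant factor, so $H^{j,r}(f)\leq s$. Letting $\eta\to0$ completes the induction.
\end{proof}

\begin{cor}\label{answers}
Every $C^\infty$ expanding map is entropy-expanding. Every $C^\infty$ transitive Anosov diffeomorphism is entropy-hyperbolic, with $d_u(f)=\dim E^u$ and $d_u(f^{-1})=\dim E^s$.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{gap} with $k=d$. For the second, a local unstable manifold is a $C^\infty$ $k$-disk of full entropy, so $h^{k-1}(f)<h^k(f)=\htop(f)$. The same applies to $f^{-1}$.
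\end{proof}

\begin{cor}\label{appl}
Let $f$ be as in Theorem \ref{gap}.
\begin{enumerate}
\item There is $c>0$ such that $\limsup_n\frac1n\log\mathrm{Vol}_j(f^n\circ\psi)\leq\htop(f)-c$ for every $C^\infty$ $j$-disk $\psi$ with $j<k$.
\item If $f$ is expanding, there are $r<\infty$ and $C,\alpha>0$ such that $\mu(T)\leq C\delta^\alpha$ for every $\delta$-tube $T$ whose core is a standard $C^r$ $(d-1)$-disk.
\end{enumerate}
\end{cor}
\begin{proof}
By Yomdin's theorem \cite{Yom87}, the volume growth of a $C^\infty$ disk is at most its entropy. This gives (1). For (2), fix a small $\epsilon$, and let $n$ be the largest integer with $\Lip(f)^n\delta\leq\epsilon$. By Theorem \ref{gap}, $T$ is covered by $Ce^{n(h-c')}$ Bowen balls $B(\cdot,n,2\epsilon)$, for some $c'>0$. By Theorem \ref{classical}(1), $\mu(T)\leq Ce^{-c'n}$.
\end{proof}

\section{Curves of full entropy}\label{sCurves}

We now show that the order of smoothness in Theorem \ref{gap} cannot be chosen independently of $f$.

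\noindent\textbf{Remark:} The examples have a weak direction $x$ and a strong direction $y$. We find a set of full entropy on which
$$|y-y'|\leq|x-x'|^{r+1}.$$
Near each of its points, and at each scale $\delta$, such a set lies in a tube of length $\delta$ and width $\delta^{r+1}$. This leaves enough room to thread a $C^r$ curve through it, in the manner of \cite{BO24}. Bonatti and Crovisier \cite{BC16} use Whitney's theorem in a related way to build center manifolds.

The difficulty is to keep the points from lying on top of each other without losing any entropy. We achieve this by a random shear, in the spirit of the transversality method \cite{PS95} and of the perturbations along non-recurrent orbits in \cite{KalH07}.

\begin{theorem}\label{curve}
For every integer $r\geq1$ there are a $C^\infty$ expanding map of $\T^2$, and a $C^\infty$ transitive Anosov diffeomorphism of $\T^4$ with $\dim E^u=2$, each of which admits an embedded $C^r$ arc $\Gamma$ with
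$$\htop(f,\Gamma)=\htop(f).$$
In the expanding case, $\Gamma$ has positive mass for the measure of maximal entropy.
\end{theorem}
\begin{proof}
We treat both cases together, on $\T^m\times\T^m$ with $m\in\{1,2\}$. The notation of this proof is independent of the previous sections.

\textbf{Step 1: The maps.} If $m=1$, let $L$ be multiplication by an integer $\lambda\geq1000$, and let $e:=1$. If $m=2$, let $L\in\mathrm{SL}(2,\mathbb Z)$ have an eigenvalue $\lambda\geq1000$, with an eigenvector $e$ whose first coordinate is $1$. Write $z^1$ for the first coordinate of $z\in\T^m$. Set
$$\kappa:=\lambda^{-8},\qquad\kappa':=\lambda^{-48(r+1)}.$$
Choose a smooth $\xi:\T\to[-1,1]$ such that $\kappa\leq1+\xi'\leq100$ everywhere, and $1+\xi'=\kappa$ outside $[-\frac1{100},\frac1{100}]$. Choose $\zeta$ in the same way, with $\kappa'$ in place of $\kappa$. Then $\Phi(z):=z+\xi(z^1)e$ and $\Psi(w):=w+\zeta(w^1)e$ are diffeomorphisms of $\T^m$. Given a smooth $\tau:\T^m\to[-1,1]$ with $|\partial_e\tau|\leq1$, define
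$$f_\tau(z,w):=\big(L\Phi^{-1}(z-\tau(w)e),\ L\Psi^{-1}(w)\big).$$
The plane field $E:=\R e\times\R e$ is invariant. On $E$, the inverse of $Df_\tau$ is triangular, with diagonal entries in $(0,\frac1{10}]$ and a bounded off-diagonal entry. So $E$ is uniformly expanded, and $f_\tau$ is expanding if $m=1$. If $m=2$, then $Df_\tau$ acts on the quotient by $E$ as multiplication by $\lambda^{-1}$, so $f_\tau$ is Anosov with $E^u=E$.

\textbf{Step 2: Coordinates.} For $(u,v)\in\T^m\times\T^m$ write $u_n:=L^nu$ and $v_n:=L^nv$. By the contraction principle, the equations
\begin{align*}
Y_n&=\tfrac1\lambda Y_{n+1}+\zeta\big(v_n^1+\tfrac1\lambda Y_{n+1}\big),\\
X_n&=\tfrac1\lambda X_{n+1}+\xi\big(u_n^1+\tfrac1\lambda X_{n+1}\big)+\tau(v_n+Y_ne),\qquad n\geq0,
\end{align*}
have a unique bounded solution. It is continuous in $(u,v,\tau)$, and $|X_n|,|Y_n|\leq3$. The equations say that $(u_n+X_ne,\,v_n+Y_ne)$ is an orbit of $f_\tau$. Thus
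$$\mathcal H_\tau(u,v):=(u+X_0e,\ v+Y_0e)$$
satisfies $f_\tau\circ\mathcal H_\tau=\mathcal H_\tau\circ(L\times L)$.

The lift of $\mathcal H_\tau$ is at a bounded distance from the identity, so it is onto. Two points with the same image under the lift differ by a vector of $E$ and have forward orbits at a bounded distance, so they coincide. Therefore $\mathcal H_\tau$ is a conjugacy. In particular, $f_\tau$ is transitive and $\htop(f_\tau)=2\log\lambda$.

Write $w_n:=v_n+Y_ne$, and note that $w_n$ does not depend on $\tau$. The map $v\mapsto w_0$ conjugates $L$ to $L\Psi^{-1}$. Like every conjugacy between expanding or Anosov maps, it has a H\"older inverse \cite[\S19.1]{KH95}.

Fix a point $(u^*,v^*)$, and for $p=(s,t)\in[0,1]^2$ take $(u,v):=(u^*+se,\,v^*+te)$. Set $x_n:=\lambda^ns+X_n$ and $y_n:=\lambda^nt+Y_n$. These are coordinates of the $n$-th iterate of $\mathcal H_\tau(u,v)$ in its unstable plane, and
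\begin{equation}\label{rec}
x_n=\alpha_n(x_{n+1})+\tau(w_n),\qquad y_n=\beta_n(y_{n+1}).
\end{equation}
Here $\alpha_n(x):=\frac x\lambda+\xi((L^nu^*)^1+\frac x\lambda)$ and $\beta_n(y):=\frac y\lambda+\zeta((L^nv^*)^1+\frac y\lambda)$ do not depend on $p$ or on $\tau$. They satisfy $\frac\kappa\lambda\leq\alpha_n'\leq\frac12$ and $\frac{\kappa'}\lambda\leq\beta_n'\leq\frac12$. For a second parameter $p'$, we denote the corresponding quantities by $x_n',y_n',w_n'$.

\textbf{Step 3: Typical parameters.} Call $n$ {\em good} for $p$ if $u_n^1$ and $v_n^1$ are both at distance at least $\frac1{20}$ from $0$. In that case,
\begin{equation}\label{good}
\alpha_n'\leq\kappa\text{ within distance }10\text{ of }\lambda^{n+1}s,\qquad\beta_n'\leq\kappa'\text{ within distance }10\text{ of }\lambda^{n+1}t.
\end{equation}
For Lebesgue-a.e.\ $(u,v)$, the good times have frequency $0.81$.

For $i\neq l$, the point $v_i-v_l$ is uniformly distributed on $\T^m$ when $v$ is. By the Borel--Cantelli lemma, for a.e.\ $v$ and all large $n$, the points $v_0,\dots,v_n$ are $n^{-4}$-separated. The H\"older inverse turns this into a polynomial separation of $w_0,\dots,w_n$.

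By Fubini's theorem we can therefore fix $(u^*,v^*)$, a number $\gamma>0$, and a compact set $\Omega\subseteq[0,1]^2$ of positive area, such that for all large $n$ and all $p\in\Omega$:
\begin{enumerate}
\item[(a)] at least $\frac34n$ of the times $i<n$ are good for $p$,
\item[(b)] $\dist(w_i,w_l)>n^{-\gamma}$ for all $0\leq i<l\leq n$.
\end{enumerate}

\textbf{Step 4: The random shear.} For $l\geq3$ and for each point $o$ of the grid of mesh $2^{-l}$ in $\T^m$, let $\varphi_{l,o}\colon\T^m\to[0,1]$ be a rescaled copy of a fixed smooth bump function. It equals $1$ on $B(o,2^{-l})$ and vanishes outside $B(o,2^{1-l})$. Let
$$\tau:=\sum_{l,o}\epsilon_l\,a_{l,o}\,\varphi_{l,o},\qquad\epsilon_l:=c_02^{-l^2},$$
where the $a_{l,o}$ are independent and uniform on $[0,1]$. Every such $\tau$ is $C^\infty$, and it satisfies the bounds of Step 1 if $c_0$ is small. Set
$$\delta_n:=\lambda^{-24n},\qquad\Delta_n:=\delta_n^{r+1}=(\kappa')^{n/2}.$$

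\textbf{Step 5: One pair of parameters.} We claim that for all large $n$, and all $p,p'\in\Omega$ with $\Delta_{n+1}\leq|y_0-y_0'|\leq\Delta_n$,
\begin{equation}\label{onePair}
\mathbb P\big(|x_0-x_0'|\leq2\delta_n\big)\leq4\delta_n\lambda^{10n}.
\end{equation}

If $|y_i-y_i'|\leq1$ for all $i\leq n+1$, then \eqref{rec}, \eqref{good} and (a) give $|y_0-y_0'|\leq(\kappa')^{\frac34(n+1)}<\Delta_{n+1}$, which is false. Set $l:=\lceil2\gamma\log_2n\rceil$ and $\rho:=2^{-l}$, and let $i$ be the first time with $|y_i-y_i'|>10\rho$. For large $n$ we have $1\leq i\leq n+1$, and $|y_i-y_i'|\leq10\rho\frac\lambda{\kappa'}$. So $10\rho<\dist(w_i,w_i')\leq C\rho$.

Choose $o$ with $\varphi_{l,o}(w_i)=1$. The function $\varphi:=\varphi_{l,o}$ vanishes outside $B(w_i,3\rho)$, so $\varphi(w_i')=0$. Fix an integer $T$ with $2^T\geq\lambda^{10}$. By (b), each $w_q'$ with $q\leq Tn$ and $q\neq i$ is at distance more than $(Tn)^{-\gamma}$ from $w_i'$. Since $\rho\leq n^{-2\gamma}$, it follows that $\varphi(w_q')=0$ for all $q\leq Tn$, once $n$ is large.

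Differentiating \eqref{rec} with respect to $a:=a_{l,o}$ gives
$$\partial_ax_0=\epsilon_l\sum_{q\geq0}\varphi(w_q)\prod_{\ell<q}\alpha_\ell'(x_{\ell+1}),$$
and similarly for $x_0'$. All terms are non-negative. The term $q=i$ gives $\partial_ax_0\geq\epsilon_l\lambda^{-9(n+1)}$, while
$$\partial_ax_0'\leq\epsilon_l\sum_{q>Tn}2^{-q}\leq\epsilon_l\lambda^{-10n}.$$
Since $\log\frac1{\epsilon_l}=O(\log^2n)$, we get $\partial_a(x_0-x_0')\geq\lambda^{-10n}$ for large $n$, for all values of the coefficients. Conditioning on the coefficients other than $a$ proves \eqref{onePair}.

\textbf{Step 6: All pairs.} Set $K:=6n$, and cover $[0,1]^2$ by at most $4\lambda^{2K}$ squares of side $\lambda^{-K}$. Let $p',p''\in\Omega$ lie in the same square, and write $\mathsf x_i:=|x_i'-x_i''|$ and $\mathsf y_i:=|y_i'-y_i''|$. Then $\mathsf x_K,\mathsf y_K\leq7$. Let $c_i:=\kappa$ if $i$ is good for $p'$, and $c_i:=1$ otherwise. By \eqref{rec} and \eqref{good}, for $i<K$,
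$$\mathsf y_i\leq c_i\mathsf y_{i+1},\qquad\mathsf x_i\leq c_i\mathsf x_{i+1}+\mathsf y_i.$$
By (a), for large $n$ and for every $\tau$,
\begin{equation}\label{square}
|x_0'-x_0''|\leq7(K+1)\prod_{i<K}c_i\leq7(K+1)\kappa^{\frac34K}\leq\kappa^{\frac K2}=\delta_n.
\end{equation}

For $p\in\Omega$, let $\mathcal B_n(p)$ be the event that some $p'\in\Omega$ satisfies
$$\Delta_{n+1}\leq|y_0-y_0'|\leq\Delta_n\qquad\text{and}\qquad|x_0-x_0'|\leq\delta_n.$$
Since $\Omega$ is compact, this is a closed condition on $p$ and the coefficients. The first requirement does not involve $\tau$. In each square choose one $p'\in\Omega$ which satisfies it, if there is any. By \eqref{square}, on $\mathcal B_n(p)$ one of the chosen parameters has $|x_0-x_0'|\leq2\delta_n$. By \eqref{onePair},
$$\mathbb P(\mathcal B_n(p))\leq4\lambda^{12n}\cdot4\lambda^{-24n}\lambda^{10n}=16\lambda^{-2n}.$$
By the Borel--Cantelli lemma and Fubini's theorem, we can fix $\tau$ such that for a.e.\ $p\in\Omega$, only finitely many of the events $\mathcal B_n(p)$ occur. Set $f:=f_\tau$.

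\textbf{Step 7: The curve.} There are $n_1$ and a compact set $\Omega'\subseteq\Omega$ of positive area, such that $\mathcal B_n(p)$ fails for all $p\in\Omega'$ and all $n\geq n_1$. We take the diameter of $\Omega'$ so small that $y_0$ varies on it by at most $\Delta_{n_1}$.

Let $p,p'\in\Omega'$ with $y_0\neq y_0'$. Then $\Delta_{n+1}\leq|y_0-y_0'|\leq\Delta_n$ for some $n\geq n_1$, and so $|x_0-x_0'|>\delta_n$. Consequently,
$$|y_0-y_0'|\leq|x_0-x_0'|^{r+1}\qquad\text{for all }p,p'\in\Omega'.$$
Thus $y_0$ is a function of $x_0$ on a compact subset of $\R$. Together with zero derivatives of orders $1,\dots,r$, it satisfies the hypothesis of Whitney's extension theorem \cite{Whi34}. Let $g:\R\to\R$ be a $C^r$ extension. After decreasing $\Omega'$ once more, a short piece of the curve
$$x\mapsto(u^*+xe,\ v^*+g(x)e)$$
is an embedded $C^r$ arc $\Gamma$ which contains $\mathcal H_\tau(u^*+se,v^*+te)$ for all $(s,t)\in\Omega'$.

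A Bowen ball of $L\times L$, of length $n$ and of small radius, contains a part of $\Omega'$ of area $O(\lambda^{-2n})$. So the subset of the torus given by $\Omega'$ has entropy $2\log\lambda$ for $L\times L$. Since $\mathcal H_\tau$ is a conjugacy, $\htop(f,\Gamma)=2\log\lambda=\htop(f)$. If $m=1$, the measure of maximal entropy is the image of Lebesgue measure under $\mathcal H_\tau$, and it gives positive mass to $\Gamma$.
\end{proof}

\begin{cor}\label{finite}
For every integer $r\geq1$ there are a $C^r$ expanding map of $\T^2$ which is not entropy-expanding, and a $C^r$ transitive Anosov diffeomorphism of $\T^4$ which is not entropy-hyperbolic.
\end{cor}
\begin{proof}
Let $f$ and $\Gamma$ be given by Theorem \ref{curve}. A short embedded $C^r$ arc can be mapped onto a straight segment by a $C^r$ diffeomorphism $\Theta$ of the torus. The $C^r$ map $\widetilde f:=\Theta\circ f\circ\Theta^{-1}$ is again expanding, or transitive and Anosov. The segment has full entropy, so $h^1(\widetilde f)=\htop(\widetilde f)$. This proves the first statement.

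In the Anosov case we get $d_u(\widetilde f)\leq1$. A smooth $2$-disk transverse to the unstable foliation has full entropy for $\widetilde f^{-1}$, so $d_u(\widetilde f^{-1})\leq2$. The sum is less than $4$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The maps of Theorem \ref{curve} are $C^\infty$, so Theorem \ref{gap} applies to them. They have a set of full entropy which lies on a $C^r$ curve, but on no $C^\infty$ curve.
\item By \eqref{good} and (a), the growth rate of $\|Df^n\|$ for these maps is at least $\frac34\log\frac1{\kappa'}$, which exceeds $\htop(f)$. So they do not satisfy the conditions on exterior powers mentioned in \S\ref{moti}.
\end{enumerate}

\end{document}
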